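\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\rf{\operatorname{Ref}}
\def\sub{\operatorname{Sub}}
\def\add{\operatorname{add}}
\def\GL{\operatorname{GL}}
\def\cond{\mathfrak c}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\rel{\mathcal R}

\begin{document}
\title{On finite reflexive type for curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a curve singularity whose conductor has colength at most three has only finitely many indecomposable reflexive modules. In colength four we determine exactly when this holds, over an algebraically closed field. The main tool is a string algebra attached to the maximal ideal.
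\end{abstract}
\keywords{reflexive modules, conductors, finite representation type, string algebras, trace ideals, Arf rings}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a one-dimensional analytically unramified local ring with conductor $\cond$, and let $\rf(R)$ be the category of finitely generated reflexive $R$-modules. We say that $\rf(R)$ is \emph{of finite type} if it has finitely many indecomposable objects up to isomorphism. For Gorenstein rings this is finite Cohen-Macaulay type, which is understood through the work of Drozd-Roiter \cite{DR} and Greuel-Kn\"orrer \cite{GK}. Dao, Maitra and Sridhar asked when it holds in general \cite[Question 7.16(3)]{DMS}.

In rank one, a good deal can be read off from the conductor. The main finiteness theorem of \cite{DMS} (Theorem 6.8 there) says that, over an infinite residue field, $R$ has finitely many regular reflexive \emph{ideals} up to isomorphism if $\ell(R/\cond)\le 3$, or if $\ell(R/\cond)=4$ and $R$ has minimal multiplicity. Kobayashi and Kumashiro \cite{KK} went further for analytically irreducible rings whose normalization has the same infinite residue field. They characterized those with finitely many trace ideals and showed that such rings have finitely many reflexive ideals up to isomorphism. They also settled the rank one problem for numerical semigroup rings with $\ell(R/\cond)=4$.

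The results we know of for modules of arbitrary rank need hypotheses of another kind. The category $\rf(R)$ is of finite type if $R$ is Arf (Dao \cite{Dao}, Isobe-Kumashiro \cite{IK}), or if $\m:\m$ has finite Cohen-Macaulay type \cite[Proposition 6.12]{DMS}. The latter condition is also necessary for almost Gorenstein rings \cite{Kob}. Endo and Goto \cite{EG} gave a similar criterion for generalized Gorenstein rings of minimal multiplicity.

In this paper we treat all ranks in terms of the conductor. Passing to the Artinian quotient by a conductor is a classical device (see \cite{LW}). We use it to write reflexive modules as kernels of maps into modules of finite length, and then study the images of these maps. In the cases of interest the images are representations of a string algebra, and a valuation argument shows that only finitely many strings and bands occur.

The paper is organized as follows. Section 2 contains the reduction to finite length, and Section 3 the analysis of strings and bands. In Section 4 we prove our first main result.

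\begin{theoremx}[Theorem \ref{finite} and Corollary \ref{small}]\label{tA}
Let $(R,\m)$ be a one-dimensional analytically unramified local ring. Then $\rf(R)$ is of finite type in each of the following cases:
\begin{enumerate}
\item $\ell(R/\cond)\le 3$;
\item $\ell(R/\cond)=4$ and $R$ has minimal multiplicity;
\item $\ell(R/\cond)=4$, $R$ contains a field, and $\m$ is generated by two elements over $\m:\m$.
\end{enumerate}
\end{theoremx}

Cases (1) and (2) extend \cite[Theorem 6.8]{DMS} from ideals to all reflexive modules, and to all residue fields. Theorem \ref{finite} places no bound on $\ell(R/\cond)$, and contains the finiteness theorem for Arf rings as well.

Section 5 constructs infinite families. It leads to a classification, with no restriction on the number of branches or the characteristic.

\begin{theoremx}[Theorem \ref{classification}]\label{tB}
Let $(R,\m)$ be a one-dimensional complete reduced local ring with an algebraically closed coefficient field. Assume that every integrally closed ideal $I\supseteq\cond$ with $\ell(I/\cond)\ge4$ is stable. The following are equivalent:
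\begin{enumerate}
\item $\rf(R)$ is of finite type.
\item Every integrally closed ideal $I\supseteq\cond$ with $\ell(I/\cond)=3$ is generated by two elements over $I:I$.
\end{enumerate}
In particular, if $\ell(R/\cond)=4$, then $\rf(R)$ is of finite type if and only if $\m$ is generated by two elements over $\m:\m$.
\end{theoremx}

In Section 6 we compare modules with ideals. The trace ideal criterion of \cite{KK} turns out to govern all ranks up to colength four, and no further.

\begin{theoremx}[Corollary \ref{trace} and Example \ref{five}]\label{tC}
Let $R$ be a one-dimensional complete local domain with an algebraically closed coefficient field $k$. If $\ell(R/\cond)\le4$, then $\rf(R)$ is of finite type if and only if $R$ has finitely many trace ideals. This fails for $k[[t^5,t^7,t^{16},t^{18}]]$, whose conductor has colength five.
\end{theoremx}

The question of \cite{DMS} remains open for arbitrary rings, and we close with some problems in that direction.

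\section{Preliminaries}

Throughout, $(R,\m,k)$ is a one-dimensional analytically unramified Noetherian local ring, with total quotient ring $Q$ and normalization $V$. Thus $R$ is reduced, and $V$ is a principal ideal ring which is finite over $R$. The conductor is $\cond=R:V\cong V$. Colons are taken in $Q$, and $X^n$ denotes a direct sum when $X$ is a fractional ideal other than $I$ or $J$. An ideal $I$ is \emph{stable} if $I^2=xI$ for some $x\in I$. The ring $R$ has minimal multiplicity exactly when $\m$ is stable \cite[Corollary 1.10]{Lip}.

A homomorphism of torsion-free modules extends to a $Q$-linear map, so it is linear over any birational extension acting on both modules. The kernel of a map from a reflexive module to a torsion-free module is reflexive \cite[Lemma 2.5]{DMS}. In particular, an integrally closed regular ideal $I=IV\cap R$ is reflexive, because $IV\cong V\cong R:V$ is.

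\begin{dfn}
For a regular fractional ideal $X$, let $\sub(X)$ be the class of modules isomorphic to $X^n\cap L$, where $n\ge0$ and $L$ is a $Q$-submodule of $Q^n$.
\end{dfn}

Reflexive modules are kernels of maps between free modules, so $\rf(R)=\sub(R)$. If $R^n\cap L$ has no free summand, then its coordinates lie in $\m$. Hence every non-free indecomposable reflexive module is in $\sub(\m)$.

Suppose that $R\subseteq X\subseteq V$, and put $S=X:X$ and $\cond_X=X:V$. Then $\cond_X\subseteq S\subseteq X$. The ideal $\cond_X$ is both the largest $V$-submodule of $X$ and the conductor of $S$. If $R$ is complete, then $S=\prod S_i$ with each $S_i$ complete local. Accordingly $V=\prod V_i$, $X=\prod X_i$ and $\cond_X=\prod\cond_i$, with $X_i:X_i=S_i$. Every module in $\sub(X)$ is then a direct sum of modules from the classes $\sub(X_i)$.

When $k$ is infinite, an ideal $I\supseteq\cond$ contains an element $x$ with $IV=xV$. As in \cite[Theorem 3.5]{DMS}, we then work with $X=I/x$. For this choice $R\subseteq X\subseteq V$, $S=I:I$ and $\cond_X=\cond/x$.

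Let $T$ be a module over $A=V/\cond_X$. For $\tau=(\tau_i)\in T^n$, set
\[
K(\tau)=\Big\{(x_i)\in X^n \ \Big|\ \sum x_i\tau_i=0\Big\},\qquad W(\tau)=K(\tau)/\cond_X^n\subseteq A^n .
\]

\begin{lem}\label{kernel}
With the notation above, the following hold.
\begin{enumerate}
\item Every module in $\sub(X)$ is a direct summand of some $K(\tau)$.
\item If $\tau,\tau'$ are $n$-tuples and $K(\tau)\cong K(\tau')$, then $W(\tau)$ and $W(\tau')$ are in the same $\GL_n(A)$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M=X^n\cap L$ and $F=V^n\cap L$. As $V^n/F$ is torsion-free, $V^n=F\oplus F'$ for some $V$-module $F'$. Let $\tau$ be the image of the standard basis in $T=V^n/(F+\cond_X^n)$. Then
\[
K(\tau)=X^n\cap(F+\cond_X^n)=M+\cond_X^n=M\oplus\cond_XF'.
\]

(2) An isomorphism extends to some $G\in\GL_n(Q)$. Both modules have $\cond_X^n$ as their largest $V$-submodule, so $G$ preserves it. Since $\cond_X$ is a regular principal ideal of $V$, we get $G\in\GL_n(V)$.
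\end{proof}

The next lemma is a standard descent argument.

\begin{lem}\label{descent}
Let $R\to R'$ be a flat local map, with $R'$ complete. If $\rf(R')$ is of finite type, then so is $\rf(R)$.
\end{lem}

\begin{proof}
Only finitely many indecomposable modules occur as summands of the reflexive modules $R'\otimes M$, $M\in\rf(R)$. Choose $N\in\rf(R)$ such that all of them occur in $R'\otimes N$. Then $R'\otimes M\in\add(R'\otimes N)$ for every $M\in\rf(R)$, and so $M\in\add(N)$ by \cite[Proposition 2.18]{LW}. Finally, $\add(N)$ has finitely many indecomposable objects by \cite[Theorem 2.2]{LW}.
\end{proof}

\section{Strings and bands}

In this section $(S,\n,k)$ is a one-dimensional complete reduced local ring with normalization $V\ne S$ and conductor $\cond$. We put $A=V/\cond$.

A \emph{word} is a sequence of signs $w_i\in\{+,-\}$ indexed by an interval of $\mathbb Z$. Fix $s,z\in A$. A family $(b_i)$ in an $A$-module \emph{follows} $w$ if
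\[
b_i=sb_{i-1}\ \text{ whenever } w_i=+,\qquad b_{i-1}=zb_i\ \text{ whenever } w_i=-.
\]

\begin{lem}\label{words}
Assume that $A$ is a finite-dimensional $k$-algebra and that $z$ is nilpotent. There is an integer $N$ with the following property. For every word $w=(w_1,\dots,w_N)$ there are $\lambda_0,\dots,\lambda_N\in k$, not all zero, such that $\sum\lambda_ib_i=0$ for every family $(b_0,\dots,b_N)$ following $w$.
\end{lem}

\begin{proof}
Let $T_w$ be the $A$-module with generators $b_i$ and the relations prescribed by $w$. Call $w$ \emph{free} if the $b_i$ are linearly independent over $k$ in $T_w$. A word is free if and only if all its finite subwords are. If the lemma fails, there are free words of every finite length. By compactness, the set $\Omega\subseteq\{+,-\}^{\mathbb Z}$ of free words is then nonempty. It is closed and invariant under shifts.

For $w\in\Omega$ define $f:\mathbb Z\to\mathbb Z$ by $f(0)=0$, with $f(i)-f(i-1)$ equal to $1$ if $w_i=+$ and to $0$ otherwise. We claim that $w\in\Omega$ and $\nu\in\mathbb R$ can be chosen so that
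\[
D(l):=f(l)-\nu l\le0\quad\text{for all } l\in\mathbb Z.
\]
Start with any $w\in\Omega$. For $\delta>0$, let $f(i)-\delta i^2$ attain its maximum at $i_\delta$. Then
\[
f(i_\delta+l)-f(i_\delta)\le 2\delta i_\delta\, l+\delta l^2\quad\text{for all } l.
\]
Taking $l=\pm1$ gives $-\delta\le2\delta i_\delta\le1+\delta$. Let $\delta\to0$ along a sequence for which both $2\delta i_\delta$ and the words shifted by $i_\delta$ converge. The limits give the claim.

Write $A=\prod A_j$, where $A_j$ is a quotient of length $c_j\ge1$ of a discrete valuation ring $O_j$. Fix $j$, and lift $s,z$ to nonzero elements of $O_j$, of valuations $a_j\ge0$ and $v_j>0$. The element $g_l=s^{f(l)}z^{f(l)-l}$ has valuation
\[
H_j(l)=(a_j+v_j)\big(D(l)+(\nu-\nu_j)l\big),\qquad\text{where } \nu_j=\frac{v_j}{a_j+v_j}.
\]
Suppose that $H_j(h)\le H_j(i)$ for all $h$ between $i$ and $l$, inclusive. Then $g_i/g_h\in O_j$ for these $h$, and the relations show that $(g_i/g_h)b_h$ is independent of $h$ in $A_jT_w$. Therefore
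\begin{equation}\label{star}
b_i=(g_i/g_l)\,b_l\quad\text{in } A_jT_w .
\end{equation}
In particular, the $j$th component of $b_i$ is zero if moreover $H_j(i)-H_j(l)\ge c_j$.

If $\nu_j\ne\nu$, then on one side of $0$ the function $H_j$ is nonpositive and tends to $-\infty$. So the $j$th component of $b_0$ vanishes. The same conclusion holds if $\nu_j=\nu$ and $D$ is unbounded. Since $b_0\ne0$, it follows that $D$ is bounded and that $\nu=\nu_j$ for some $j$. Thus $\nu$ is rational and $D$ takes finitely many values.

Let $D_0$ be the largest value that $D$ takes at infinitely many positive integers. Choose $i_0$ with $D(i_0)=D_0$ and $D\le D_0$ on $[i_0,\infty)$. If $i>i_0$ and $D(i)=D_0$, then
\[
H_j(l)-H_j(i)\le(a_j+v_j)(\nu-\nu_j)(l-i)\quad\text{for all } l\ge i_0.
\]
Apply \eqref{star}, with $l=i_0$ when $\nu_j\le\nu$ and with $l\gg i$ when $\nu_j>\nu$. For large $i$, the $j$th component of $b_i$ lies in $A_jb_{i_0}$ if $\nu_j=\nu$, and is zero otherwise. Hence infinitely many $b_i$ lie in the finite-dimensional space $Ab_{i_0}$. This contradicts the freeness of $w$.
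\end{proof}

We use the theorem of Butler and Ringel \cite{BR}, which goes back to Gelfand and Ponomarev \cite{GP}: over any field, an indecomposable finite-dimensional module over a string algebra is a string module or a band module.

\begin{prop}\label{string}
Let $X$ be an $S$-module with $S\subsetneq X\subseteq V$ and $X:X=S$. Assume that one of the following holds.
\begin{enumerate}
\item $\ell_S(X/\cond)\le2$.
\item $\ell_S(X/\cond)=3$, $X$ is generated by two elements, and $S$ contains a field.
\end{enumerate}
Then $\sub(X)$ contains only finitely many indecomposable modules up to isomorphism.
\end{prop}

\begin{proof}
Note that $\cond_X=\cond$, and put $U=X/\cond\subseteq A$. In case (1) we have $\cond=\n$, so $A$ is a $k$-algebra and $U$ has a basis $1,s$. Here we set $z=0$.

In case (2), $\cond=\n$ would give $\n X=\cond$, and $X$ would need three generators. So, after choosing a coefficient field, $S/\cond=k[z]/(z^2)$ and $U$ has a basis $1,s,z$. As $X/S$ has length one, $sz\in S/\cond$. This element is nilpotent, hence a scalar multiple of $z$. Subtracting a scalar from $s$, we may assume $sz=0$. Thus $sz=z^2=0$ in both cases.

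Let $\tau\in T^n$. The isomorphism class of $K(\tau)$ does not change under the action of $\GL_n(S)$ on $\tau$. In particular, appending to $\tau$ an $S$-linear combination of its entries adds a summand $X$. Let $\Sigma\subseteq T$ be the $S$-module generated by the $\tau_i$, and put $M(\Sigma)=K(\tau')$ for a $k$-basis $\tau'$ of $\Sigma$. Then
\[
K(\tau)\oplus X^{\dim\Sigma}\cong K(\tau,\tau')\cong M(\Sigma)\oplus X^n .
\]
By Lemma \ref{kernel} and the Krull-Remak-Schmidt theorem, it suffices to show that all the $M(\Sigma)$ are direct sums of modules from one finite list.

Put $\Sigma_1=\{b\in\Sigma\mid sb\in\Sigma\}$. Let $\iota,\sigma:\Sigma_1\to\Sigma$ be the inclusion and multiplication by $s$, and let $\zeta:\Sigma\to\Sigma_1$ be multiplication by $z$. These maps form a representation of the quiver with arrows $\iota,\sigma:1\to0$ and $\zeta:0\to1$, subject to
\[
\zeta\sigma=0,\qquad\sigma\zeta=0,\qquad\zeta\iota\zeta=0.
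\]
This quiver with relations defines a finite-dimensional string algebra. The space $W(\tau')=\ker(U\otimes_k\Sigma\to T)$ is spanned by the elements
\[
s\otimes\iota b-1\otimes\sigma b\quad(b\in\Sigma_1),\qquad z\otimes b-1\otimes\iota\zeta b\quad(b\in\Sigma).
\]
Since matrices in $\GL_n(k)$ lift to $\GL_n(S)$, the module $M(\Sigma)$ depends only on the isomorphism class of this representation, and it respects direct sums. A direct summand of the representation arises in the same way from a submodule of $\Sigma$. So it remains to show that finitely many indecomposable representations arise.

Such a representation is a string or band module on which $\iota$ is injective. Hence every visit of its walk to the vertex $1$ involves the arrow $\iota$. By the relations, no visit to either vertex involves both $\sigma$ and $\zeta$. Read in a suitable direction, the walk therefore repeats one pattern: it goes from $0$ to $1$ backwards along $\iota$, and returns to $0$ either along $\sigma$ or backwards along $\zeta$. Record these two returns as $+$ and $-$, and let $N$ be as in Lemma \ref{words}.

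For a string, $\Sigma$ has a basis $b_0,\dots,b_r$ following the resulting word. The representation is determined by this word and by whether $b_r\in\Sigma_1$. Lemma \ref{words} gives $r<N$, so finitely many strings arise.

A band is determined by a word of some period $p$ and an indecomposable automorphism $\varphi$ of a vector space $E\ne0$. There are injective maps $b_i:E\to\Sigma$, $i\in\mathbb Z$, such that
\[
\Sigma=\bigoplus_{i=0}^{p-1}b_i(E),\qquad b_{i+p}=b_i\varphi,
\]
and $(b_i(e))$ follows the word for every $e\in E$. Lemma \ref{words} gives $\sum_{i=0}^N\lambda_ib_i=0$, with the $\lambda_i$ depending only on the word. Hence $\sum_h\lambda_{i+hp}\varphi^h=0$ for each $0\le i<p$. If $p>N$, this forces all $\lambda_i$ to vanish. So $p\le N$, and $\varphi$ is killed by a nonzero polynomial depending only on the word. This leaves finitely many $\varphi$ up to conjugacy.
\end{proof}

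\section{Applications: Rings of finite reflexive type}

We combine Proposition \ref{string} with the passage from $R$ to $\m:\m$. For stable $\m$, this passage is due to Kobayashi \cite{Kob}, and it underlies Dao's treatment of Arf rings \cite{Dao}.

\begin{thm}\label{finite}
Let $(R,\m,k)$ be a one-dimensional analytically unramified local ring. Assume that every integrally closed ideal $I$ with $\cond\subseteq I\subseteq\m$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $I$ is stable.
\item[(b)] $\ell(I/\cond)\le2$.
\item[(c)] $\ell(I/\cond)=3$, $I$ is generated by two elements over $I:I$, and $R$ contains a field.
\end{enumerate}
Then $\rf(R)$ is of finite type.
\end{thm}

\begin{proof}
Let $R'$ be the completion of $R[y]_{\m R[y]}$. The maximal ideals of $V$ extend to the maximal ideals of $V\otimes R'$. So $V\otimes R'$ is the normalization of $R'$, and its regular ideals are extended from $V$. By flatness, $R'$ has conductor $\cond R'$, and the integrally closed ideals containing $\cond R'$ are extended from those of $R$ containing $\cond$. Thus the hypothesis passes to $R'$. By Lemma \ref{descent} we may assume that $R$ is complete and $k$ is infinite.

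We induct on $\ell(V/R)$, the case $R=V$ being clear. Let $R\ne V$, so that $S=\m:\m$ strictly contains $R$. Choose $x\in\m$ with $\m V=xV$ and put $X=\m/x$. With the notation of Section 2, every non-free indecomposable reflexive module lies in some $\sub(X_i)$. We show that each of these classes has finitely many indecomposables.

Suppose first that $\m$ is not stable. It then satisfies (b) or (c), and $\ell_{S_i}(X_i/\cond_i)\le\ell_R(\m/\cond)\le3$. If $X_i\ne S_i$, Proposition \ref{string} applies. If $X_i=S_i$, then $\sub(X_i)=\rf(S_i)$ and every proper ideal of $S_i$ containing $\cond_i$ satisfies (b). In this case induction applies.

Now suppose that $\m$ is stable, say $\m^2=x'\m$. Then $\m=x'S$, and $x/x'\in S$ is a unit of $V$, hence of $S$. So $X=S$, and by induction it is enough to verify the hypothesis for each $S_i$. Let $J\supseteq\cond_i$ be a proper integrally closed ideal of $S_i$, and put
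\[
J'=J\times\prod_{h\ne i}\cond_h\subseteq S,\qquad I=xJ'.
\]
Then $\cond=x\cond_X\subseteq I\subseteq\m$. Since $xV\cap R=\m=xS$, we have $IV\cap R=x(J'V\cap S)=I$. Thus $I$ satisfies (a), (b) or (c). Now $I/\cond\cong J/\cond_i$ and $I:I=(J:J)\times\prod_{h\ne i}V_h$. It follows that $J$ satisfies one of the three conditions over $S_i$.
\end{proof}

\begin{cor}\label{small}
Let $R$ be as in Theorem \ref{tA}, and assume that (1), (2) or (3) of that theorem holds. Then $\rf(R)$ is of finite type.
\end{cor}

\begin{proof}
Every ideal $I$ with $\cond\subseteq I\subsetneq\m$ satisfies (b). In the three cases, $\m$ satisfies (b), (a) and (c) respectively.
\end{proof}

\section{Applications: Infinite families and classification}

Throughout this section $k$ is algebraically closed. The following statement about finite-dimensional algebras provides the converse to Theorem \ref{finite}.

\begin{prop}\label{family}
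Let $A$ be a finite-dimensional commutative $k$-algebra, and let $U\subseteq A$ be a three-dimensional subspace containing $1$. Assume that
\begin{equation}\label{rigid}
\{a\in A\mid aU\subseteq U\}=k.
\end{equation}
Then there are a quotient ring $A'$ of $A$, an integer $n$, and infinitely many $\tau\in(A')^n$ such that the spaces $W(\tau)=\{(u_i)\in U^n\mid\sum u_i\tau_i=0\}$ lie in distinct $\GL_n(A)$-orbits.
\end{prop}

\begin{proof}
If $U$ embeds in a quotient of $A$, then distinct orbits over that quotient give distinct orbits over $A$. So we may assume that $A$ is \emph{minimal}: there is no proper quotient in which $U$ embeds and \eqref{rigid} holds. Write $UU$ for the span of the products of two elements of $U$. By \eqref{rigid}, $UU\ne U$.

\medskip\noindent
\textbf{Step 1: the case $\dim UU=4$.} Multiplication gives a symmetric form on $U/k$ with values in $UU/U\cong k$. It is nondegenerate by \eqref{rigid}. For $s\in U\setminus k$ let $P_s=\{u\in U\mid su\in U\}$. The $P_s$ run through all planes in $U$ containing $1$, and $\{u\in U\mid uP_s\subseteq U\}=k+ks$.

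We have $W(s,-1)=P_s\cdot(1,s)$. If $G\in\GL_2(A)$ takes this space to $W(s',-1)$, then $G(1,s)=a(1,s')$ for some $a\in A$, and $aP_s=P_{s'}$. Thus $a\in P_{s'}$ and $a\in k+ks$. If $a\in k$ then $P_{s'}=P_s$, and otherwise $P_{s'}=k+ka=k+ks$. So each orbit accounts for at most two planes, and there are infinitely many orbits.

\medskip\noindent
\textbf{Step 2: normal forms when $\dim UU\ge5$.} Let $k\varepsilon$ be a minimal nonzero ideal of $A$. By \eqref{rigid}, $\varepsilon\notin U$. By minimality, the stabilizer $C$ of $U$ in $A/k\varepsilon$ is larger than $k$. It is contained in $U$, and $C\ne U$ since otherwise $UU\subseteq U+k\varepsilon$. So $C=k[z]$ is two-dimensional, with $z\in U$ either of square zero or idempotent modulo $\varepsilon$. In the idempotent case, replace $z$ by $1-z$ if necessary. Then $z$ has rank one on $U$ modulo $\varepsilon$. By \eqref{rigid},
\[
J:=zU=kz+k\varepsilon .
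\]
This is a two-dimensional ideal of $\Lambda=k[U]$. Complete $1,z$ to a basis $1,s,z$ of $U$. Then $\Lambda/J\cong k[\theta]/(\mu)$, with $\theta$ corresponding to $s$ and $\mu=\sum\mu_i\theta^i$ monic of some degree $d$. As $\dim UU\ge5$, we have $d\ge3$.

We claim that we may assume one of the following:
\begin{enumerate}
\item[(I)] $z^2=0$;
\item[(II)] $J=kz\oplus kz^2$, $sz=0$, and $z^3=\delta z^2$ for some $\delta\in k$.
\end{enumerate}
If $z^2\notin kz$, then $J=kz\oplus kz^2$, and we arrange $sz=0$ by changing $s$ modulo $k+kz$. Thus (I) or (II) holds unless $z$ acts invertibly on $J$.

Suppose it does. Then $J=e\Lambda$ for an idempotent $e$, and $\mu$ is the minimal polynomial of $s$ on $(1-e)A$. For a proper monic divisor $\mu'$ of $\mu$ of degree at least two, consider the proper quotient
\[
A'=eA\times\big((1-e)A/\mu'(s)(1-e)A\big).
\]
On the second factor $s$ has minimal polynomial $\mu'$, by Nakayama's lemma. So $U$ embeds in $A'$, and $U\cap eA=kz$ there. By minimality some $a\in U\setminus k$ stabilizes $U$ in $A'$. Then $az\in kz$.

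If $z^2\in kz$, this gives $a\in k+kz$, which is impossible because $zU=J\not\subseteq U$. So $z^2\notin kz$ and $sz=0$, and we may take $a=s$. Hence $s^2\in U$ in $A'$. Since $es=0$ and $e,z$ are independent, this means $s^2\in ks$ in $A'$. Therefore every such $\mu'$ has the form $\theta(\theta-\beta)$, which forces $\mu=\theta^2(\theta-\delta)$ for some $\delta$. Now $s^3=\delta s^2$ in $A$, and $sU=ks\oplus ks^2$ is an ideal of colength three in $\Lambda$. Interchanging $s$ and $z$ gives (II), with $d=3$. This proves the claim.

\medskip\noindent
\textbf{Step 3: an invariant.} For a subspace $W\subseteq U^d$, let $W^0$ be the set of elements of $W$ killed by $z$ in case (I), and by $s$ in case (II). Put
\begin{gather*}
F=\{w\in W\mid zw\in\Lambda W^0\},\\
\rel(W)=\ker\big(\Lambda\otimes_k(W/F)\to\Lambda W/\Lambda F\big).
\end{gather*}
An element of $\GL_d(A)$ taking $W$ to $W'$ induces a $k$-isomorphism $\gamma:W/F\to W'/F'$ with $\gamma\rel(W)=\rel(W')$. Note that $\rel(W)$ is the image of the module of $\Lambda$-linear relations on a $k$-basis of $W$.

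Let $e_0,\dots,e_{d-1}$ be the standard basis of $\Lambda^d$, and set
\[
f_i=se_i-e_{i+1}\quad(i\le d-2),\qquad f_{d-1}=se_{d-1}+\sum_{i<d}\mu_ie_i.
\]
For $p=\sum p_i\theta^i\in\Lambda[\theta]$ of degree less than $d$, write $p[e]=\sum p_ie_i$, and likewise for other sequences of vectors. For $p\in k[\theta]$ put $\partial p=(p(s)-p(\theta))/(s-\theta)\in\Lambda[\theta]$. Telescoping gives
\begin{equation}\label{telescope}
\partial\mu[f]=\mu(s)e_0,\qquad \partial p[f]=p(s)e_0-p[e]\quad(\deg p<d).
\end{equation}
The three leading coefficients of $\partial\mu$ are $1$, $s+\mu_{d-1}$ and $s^2+\mu_{d-1}s+\mu_{d-2}$. In both cases below, $\tau$ will define a surjection $U^d\to\Lambda$, so that $\dim W(\tau)=3d-(d+2)=2d-2$.

\medskip\noindent
\textbf{Step 4: case (I).} Here $z,sz$ is a basis of $J$. Let $g=\theta^2+g_1\theta+g_0$ be the minimal polynomial of $s$ on $J$. Write $\mu(s)=z(r_0+r_1s)$. Since $\mu(s)z=0$, the polynomial $g$ divides $\mu$. For $\kappa=\kappa_0+\kappa_1\theta\in k[\theta]$ take
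\[
\tau=(1,s,\dots,s^{d-2},\ s^{d-1}+z\kappa(s)).
\]
Define $\xi=\xi_0+\xi_1\theta$ by $z\xi(s)=\mu(s)+(s+\mu_{d-1})z\kappa(s)$. Thus $\xi_1=r_1+\kappa_0+(\mu_{d-1}-g_1)\kappa_1$. The space $W=W(\tau)$ is the direct sum of
\[
W^0=\{z\,p[e]\mid p\in gk[\theta],\ \deg p<d\}
\]
and the span of the independent vectors
\[
w_i=f_i\ \ (i\le d-3),\qquad w_{d-2}=f_{d-2}+z\kappa[e],\qquad w_{d-1}=f_{d-1}-z\xi[e].
\]
The vectors $e_0,w_0,\dots,w_{d-2}$ form a $\Lambda$-basis of $\Lambda^d$. From \eqref{telescope} and $e_1=se_0-w_0$ we get
\[
\partial\mu[w]+jw_0=0,\qquad z\,p[e]+z\,\partial p[w]=0\quad(g\mid p),
\]
where $j=\big((s+g_1)\kappa_1-\kappa_0-r_1\big)z$. These relations express the remaining basis vectors of $W$ through $w_0,\dots,w_{d-2}$, so they generate all relations. The map $\kappa\mapsto j$ is a bijection onto $J$.

For $p\in k[\theta]$ of degree less than $d$, we have $z\,p[w]=sz\,p[e]-z\,q[e]$, where $q$ is the remainder of $\theta p$ modulo $\mu$. This lies in $\Lambda W^0$ exactly when $g\mid p$. So $w_i\mapsto\theta^i$ identifies $W/F$ with $E=k[\theta]/(g)$. In $\Lambda\otimes E$ we have $\partial(gh)=h(s)\partial g$ for all $h\in k[\theta]$. Consequently $\rel(W)$ equals
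\[
\rel_j=\Lambda\rho_j+J\partial g,\qquad\text{where } \rho_j=(\mu/g)(s)\,\partial g+j,\quad\partial g=s+g_1+\theta.
\]
If $a\rho_j\in J\otimes E$, the coefficient of $\theta$ shows that $a\in g(s)\Lambda+J$. It follows that $\rel_j\cap(J\otimes E)=J\partial g$.

Suppose that $\gamma\in\GL(E)$ takes $\rel_j$ to $\rel_{j'}$. Then $\gamma$ preserves $J\partial g$, on which $s$ and $\theta$ act in the same way. So $\gamma\theta-\theta\gamma$ kills $z\partial g=(s+g_1)z\otimes1+z\otimes\theta$, and is therefore zero. Hence $\gamma$ is multiplication by some $\gamma_0+\gamma_1\theta\ne0$. Using $(s-\theta)\partial g=g(s)$, we find
\[
\gamma\rho_j-(\gamma_0+\gamma_1s)\rho_{j'}=-\gamma_1\mu(s)+(\gamma_0+\gamma_1\theta)j-(\gamma_0+\gamma_1s)j'.
\]
This element lies in $\rel_{j'}\cap(J\otimes E)=J\partial g$. Substituting $-s-g_1$ for $\theta$ gives
\[
\gamma_0(j-j')=\gamma_1\big(\mu(s)+sj'+(s+g_1)j\big).
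\]
So $(j-j')\wedge(\mu(s)+sj'+(s+g_1)j)=0$ in $\bigwedge^2J$. For fixed $j$ this is a nontrivial equation in $j'$, since its quadratic part $-j'\wedge sj'$ is nonzero at $j'=z$. Thus the parameters belonging to one orbit lie on a conic in the plane $J$. Finitely many conics cannot cover $J$, so there are infinitely many orbits.

\medskip\noindent
\textbf{Step 5: case (II).} Put $z'=z^2-\delta z$, so that $sz'=zz'=0$. As $\mu(s)\in J$, we have $\mu_0z=z\mu(s)\in kz^2$. Hence $\mu_0=0$ and $\mu(s)=\eta z'$ for some $\eta\in k$. For $\beta\in k\setminus\{0\}$ take
\[
\tau=(1,s,\dots,s^{d-3},\ s^{d-2}+\beta z',\ s^{d-1}+z).
\]
Set $\hat e=e_{d-1}-\delta e_0$, so that $z\hat e$ maps to $z'$. Then $W^0$ has the basis $y_i=ze_i$, $1\le i\le d-2$. It is completed to a basis of $W=W(\tau)$ by $w_i=f_i$ for $i\le d-4$, together with
\begin{align*}
w_{d-3}&=f_{d-3}+\beta z\hat e,\\
w_{d-2}&=f_{d-2}+ze_0,\\
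w_{d-1}&=f_{d-1}-\mu_{d-1}ze_0-(\eta+\beta\mu_{d-2})z\hat e.
\end{align*}
Again $e_0,w_0,\dots,w_{d-2}$ is a $\Lambda$-basis of $\Lambda^d$, the relevant determinant being $\pm(1-\beta sz)=\pm1$. We have
\[
zw_{d-3}=-y_{d-2}+\beta z^2\hat e,\qquad zw_{d-2}=z'e_0-z\hat e.
\]
Together with \eqref{telescope}, this shows that the relations are generated by
\begin{gather*}
y_{i+1}+zw_i=0\quad(i\le d-4),\qquad y_{d-2}+zw_{d-3}+\beta z^2w_{d-2}=0,\\
\partial\mu[w]-\eta zw_{d-2}=0.
\end{gather*}
So $F$ contains $W^0$ and the $w_i$ with $i\le d-4$. Multiplying the last relation by $z$ shows that it also contains $w_{d-1}+(\mu_{d-2}+\eta/\beta)w_{d-3}+\mu_{d-1}w_{d-2}$. The vectors $zw_{d-3}$ and $zw_{d-2}$ are independent modulo $\Lambda W^0$, as their coefficients of $e_{d-1}$ are $\beta z^2$ and $-z$. Thus $w_{d-3},w_{d-2}$ is a basis of $W/F$. In this basis, $\rel(W)=\rel_\beta$ is generated by
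\[
\rho_1=(z,\ \beta z^2),\qquad\rho_2=(q-\eta/\beta,\ s-\eta z),\qquad\text{where } q=s^2+\mu_{d-1}s.
\]
Suppose that $\gamma=(a_{ij})\in\GL_2(k)$ takes $\rel_\beta$ to $\rel_{\beta'}$, and let $\rho_1',\rho_2'$ be the generators of $\rel_{\beta'}$. We show that $\beta=\beta'$, which will finish the proof.

First let $\eta=0$. Then $s\Lambda\cap J=0$, so $\gamma\rho_1\in\Lambda\rho_1'$ and $\gamma\rho_2\in\Lambda\rho_2'$. The first condition gives
\[
a_{21}z+a_{22}\beta z^2=\beta'z(a_{11}z+a_{12}\beta z^2).
\]
So $a_{21}=0$ and $a_{22}\beta=\beta'(a_{11}+a_{12}\beta\delta)$. The second then gives $a_{11}q+a_{12}s=a_{22}q$. As $s,s^2$ are independent, $a_{12}=0$ and $a_{11}=a_{22}$. Hence $\beta=\beta'$.

Now let $\eta\ne0$. Since $\det(\rho_1',\rho_2')=0$, any two vectors in $\rel_{\beta'}$ have determinant zero. In particular $\det(\gamma\rho_2,\rho_2')=0$. That is, for some $(b_{ij})\in\GL_2(k)$,
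\begin{multline*}
b_{11}(q-\eta/\beta)(q-\eta/\beta')+b_{12}(q-\eta/\beta)(s-\eta z)\\
+b_{21}(s-\eta z)(q-\eta/\beta')+b_{22}(s-\eta z)^2=0.
\end{multline*}
Reduction modulo the proper ideal $(s,z)$ of $\Lambda$ gives $b_{11}=0$. The elements $1,s,\dots,s^d,z$ form a basis of $\Lambda$, and $\eta^2z^2=\eta^2\delta z+\eta\mu(s)$. Ignoring the coefficient of $z$, we obtain the polynomial identity
\[
(b_{12}+b_{21})(\theta^3+\mu_{d-1}\theta^2)-\eta\Big(\frac{b_{12}}{\beta}+\frac{b_{21}}{\beta'}\Big)\theta+b_{22}(\theta^2+\eta\mu)=0.
\]
This forces $b_{22}=0$: use the coefficient of $\theta^d$ if $d\ge4$, and those of $\theta^3$ and $\theta^2$ if $d=3$. Then $b_{21}=-b_{12}\ne0$, and the coefficient of $\theta$ gives $\beta=\beta'$.
\end{proof}

\begin{thm}\label{classification}
Let $R$ be a one-dimensional complete reduced local ring with an algebraically closed coefficient field $k$. Consider the following statements.
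\begin{enumerate}
\item $\rf(R)$ is of finite type.
\item Every integrally closed ideal $I\supseteq\cond$ with $\ell(I/\cond)=3$ is generated by two elements over $I:I$.
\end{enumerate}
Then $(1)$ implies $(2)$. They are equivalent if every integrally closed ideal $I\supseteq\cond$ with $\ell(I/\cond)\ge4$ is stable, and in particular if $\ell(R/\cond)\le4$.
\end{thm}

\begin{proof}
Under the stability assumption, (2) implies (1) by Theorem \ref{finite}.

Suppose that (2) fails for $I$, and let $X=I/x$ be as in Section 2. Some $X_i$ needs at least three generators over $S_i$. Then $\ell(X_i/S_i)\ge2$ and $S_i\ne\cond_i$, while $\ell(X_i/\cond_i)\le3$. So $S_i/\cond_i=k$, and $U=X_i/\cond_i$ is a three-dimensional subspace of $A=V_i/\cond_i$. Since $X_i:X_i=S_i$, it satisfies \eqref{rigid}.

By Proposition \ref{family} and Lemma \ref{kernel}(2), there are an ideal $\mathfrak a\supseteq\cond_i$ of $V_i$ and infinitely many $\tau\in(V_i/\mathfrak a)^n$ whose modules $K(\tau)\subseteq X_i^n$ are pairwise non-isomorphic. After lifting $\tau$ to $V_i$, the module $K(\tau)$ is isomorphic to the kernel of a map $X_i^n\oplus\mathfrak a\to V_i$. Here $X_i$ and $\mathfrak a\cong V_i$ are summands of the reflexive $R$-modules $I$ and $V$. Hence $K(\tau)\in\rf(R)$. The number of indecomposable summands of $K(\tau)$ is at most the length of $Q^n$, so $\rf(R)$ is not of finite type.
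\end{proof}

\section{Further applications, examples and questions}

We first relate Theorem \ref{tB} to trace ideals. Let $R$ be a one-dimensional complete local domain with an algebraically closed coefficient field $k$. Put $n=\ell(R/\cond)$, and for $i\le n$ let $I_i$ be the integrally closed ideal of colength $i$. By \cite{KK} (see Theorem 1.2 there), $R$ has finitely many trace ideals if and only if, for each $1\le i\le n-2$,
\[
I_iI_{i+2}=q_iI_{i+2}\quad\text{for some } q_i\in I_i \text{ of least valuation}.
\]
This is automatic for $i=n-2$. When it holds for all $i$, the ring has finitely many reflexive ideals up to isomorphism \cite[Section 6]{KK}.

\begin{cor}\label{trace}
Let $R$ be as above, with $\ell(R/\cond)\le4$. Then $\rf(R)$ is of finite type if and only if $R$ has finitely many trace ideals.
\end{cor}

\begin{proof}
Both conditions hold if $n\le3$, so let $n=4$. Let $v$ be the valuation of $V$ and let $x\in\m$ have least valuation. Write $X=\m/x=k+ks+kz+\cond_X$ with $0<v(s)<v(z)$, so that $I_3/x=kz+\cond_X$. Any element of $X$ of valuation greater than $v(z)$ lies in $\cond_X$. So $\m I_3=xI_3$ if and only if $sz\in\cond_X$.

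If $sz\in\cond_X$, then $z\in X:X$, and $1,s$ generate $X$ over $X:X$. Conversely, if $X$ is generated by two elements, then $X:X$ contains a nonzero $y\in ks+kz$. One of $ys,yz\in X$ has valuation $v(s)+v(z)$, and hence $sz\in\cond_X$. Now apply Theorem \ref{classification}.
\end{proof}

\begin{ex}
Let $k$ be algebraically closed.
\begin{enumerate}
\item The ring $R=k[[t^5,t^6,t^{13},t^{14}]]$ has $\ell(R/\cond)=3$, so $\rf(R)$ is of finite type. It is not Arf, and $\m:\m=k+t^5k[[t]]$ has infinite Cohen-Macaulay type.
\item The ring $R=k[[t^5,t^6,t^7]]$ has $\ell(R/\cond)=4$, and it has finitely many reflexive ideals up to isomorphism \cite[Theorem 1.4]{KK}. However, $\m$ needs three generators over $\m:\m=k+t^5k[[t]]$. So $\rf(R)$ is not of finite type.
\end{enumerate}
\end{ex}

\begin{ex}\label{five}
Let $k$ be algebraically closed and $R=k[[t^5,t^7,t^{16},t^{18}]]$. Then $\ell(R/\cond)=5$, and $R$ has finitely many trace ideals and finitely many reflexive ideals up to isomorphism. Yet it has infinitely many non-isomorphic reflexive modules of rank two.
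\end{ex}

\begin{proof}
The value semigroup consists of $0,5,7,10,12$ and all integers $\ge14$. The criterion of \cite{KK} is immediate from this. Put
\[
X=t^{-5}\m=k+kt^2+kt^5+kt^7+t^9V,\quad B=k[[t^2,t^5]],\quad C=k[[t^2,t^3]].
\]
For $\lambda\in k\setminus\{0\}$, let $u_\lambda=t^4+\lambda t^5$ and
\[
M_\lambda=k(1,t^2)+k(t^2,-\lambda t^5)+(t^5B\oplus t^7C)\subseteq X^2 .
\]
Define $\psi(x_1,x_2)=t^2x_1-x_2$ and $h=t^7u_\lambda^{-1}\psi$. Then $\psi(M_\lambda)=ku_\lambda+t^7C\subseteq u_\lambda C$ and $h(M_\lambda)\subseteq X$. The space $X^2/M_\lambda$ has the basis $(0,1),(0,t^2),(0,t^5)$. Modulo $X$, the images of these vectors under $h$ have leading terms $-t^3$, $\lambda t^6$ and $-t^8$, so they are independent. Hence $M_\lambda=X^2\cap h^{-1}(X)$. This is isomorphic to the kernel of a map $X^3\to Q$, and is therefore a reflexive $R$-module.

Since $t^4\notin X$, the largest $B$-submodule of $M_\lambda$ is $t^5B\oplus t^7C$. An isomorphism $M_\lambda\to M_{\lambda'}$ is thus given by an automorphism $G=(G_{ij})$ of this module. As $B:C=t^2C$, we have $G_{11}\in B$, $G_{12},G_{22}\in C$ and $G_{21}\in t^2C$. Because $\det G$ is a unit of $V$, so is $G_{22}$.

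Now $(0,u_\lambda)=t^2(1,t^2)-(t^2,-\lambda t^5)$ lies in $BM_\lambda$. Applying $\psi G$ gives
\[
u_\lambda(t^2G_{12}-G_{22})\in\psi(BM_{\lambda'})\subseteq u_{\lambda'}C.
\]
The second factor is a unit of $C$. So $u_\lambda/u_{\lambda'}=1+(\lambda-\lambda')t+\cdots$ lies in $C$, and $\lambda=\lambda'$.
\end{proof}

In Example \ref{five}, the ideal $\m$ is generated by $t^5,t^7$ over $\m:\m$, and every smaller integrally closed ideal containing $\cond$ satisfies (b) or (c) of Theorem \ref{finite}. So the length $3$ in condition (c) cannot be raised to $4$, and the stability assumption in Theorem \ref{tB} cannot be dropped.

Our results leave the following questions.

\begin{ques}
Suppose that $\rf(R)$ is of finite type. Does $R$ have only finitely many regular trace ideals?
\end{ques}

\begin{ques}
Does the criterion of Theorem \ref{tB} hold in mixed characteristic, and over arbitrary residue fields?
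\end{ques}

\begin{ques}
Among the rings with finitely many trace ideals and $\ell(R/\cond)\ge5$, which have $\rf(R)$ of finite type?
\end{ques}

\end{document}
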